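\documentclass{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath,bbm}
\numberwithin{equation}{section}

\title{Planted structures in random regular graphs: the low-degree threshold, noisy lifts and query bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Ass}{Assumption}
\newtheorem{Rem}{Remark}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\def\Tr{\mathrm{Tr}\,}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\eps{\varepsilon}
\def\mc{\mathcal}
\def\Adv{\mathrm{Adv}}
\newcommand{\one}{\mathbbm{1}}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}{\sc abstract:}\end{center}
Fix $d\geq 3$. Let $G_{n,d}$ be the uniform $d$-regular graph, and let $G_n^*$ be a random $d$-regular graph with a planted structure, such as a regular block model or a noisy random lift. The quantity
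$$\Adv_D=\sup_{\deg f\leq D}\ \frac{\E f(G_n^*)}{\sqrt{\E f(G_{n,d})^2}}$$
measures how well polynomials in the adjacency matrix tell the two apart. We compute its limit for all $D\to\infty$ with $D\leq cn$. The limit is finite exactly below the Kesten--Stigum threshold, and it is attained by counting short cycles. In particular, no polynomial of degree $cn$ strongly separates a noisy lift of a Ramanujan graph from $G_{n,d}$. This proves the low-degree form of conjectures of Bandeira, Banks, Kunisky, Moore and Wein and of Kunisky and Yu. It also gives linear lower bounds for classical and quantum query algorithms. The proof rests on cancellations in the centered correlation functions of the edges under simultaneous switchings.
\end{minipage}
\end{center}

\section{Introduction and statement of results}

This article deals with a testing problem for sparse regular graphs. One is shown a simple $d$-regular graph on $[n]=\{1,\ldots,n\}$, and must decide whether it is the uniform graph $G_{n,d}$ or comes from a model with a hidden structure. We determine when this can be done by a polynomial whose degree is at most a small multiple of $n$. Throughout, $d\geq 3$ is fixed, $N=dn$ is even, and $n$ tends to infinity along a sequence on which the model is defined.

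We describe the models by pairings. The elements of $\Omega=[n]\times[d]$ are called half-edges. A pairing $M$ is a partition of $\Omega$ into pairs, and it defines a $d$-regular multigraph on $[n]$. Let $\Q$ be the uniform law on pairings. Conditioned on being simple, its multigraph is $G_{n,d}$.

Let $\mc T$ be a fixed finite set of \emph{types} with an involution $t\mapsto\bar t$. A \emph{typing} is a map $\tau:\Omega\to\mc T$. A pairing is \emph{compatible} with $\tau$ if $\tau_b=\bar\tau_a$ for each of its pairs $ab$. The \emph{star} of a vertex is the multiset of its $d$ types. We write $\mc A$ for the set of possible stars and $n_\alpha$ for the number of vertices with star $\alpha$. A planted model is a random couple $(\tau,M)$ with the following properties.

\begin{Ass}\label{Ass}
\begin{enumerate}
\item The typing has a compatible pairing, and given $\tau$, the pairing $M$ is uniform among the compatible ones.
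\item The law of $\tau$ is unchanged by permuting the vertices, and by permuting the half-edges at any vertex.
\item There is a probability $\mu$ on $\mc A$, under which every type occurs, such that for each $\eta>0$ the probability that $\max_\alpha|n_\alpha/n-\mu(\alpha)|>\eta$ is exponentially small in $n$.
\end{enumerate}
\end{Ass}

We denote by $\P$ the law of $(\tau,M)$, and by $G_n^*$ the multigraph of $M$ conditioned on being simple. The typing is not observed. Draw a star from $\mu$ and order it uniformly. Let $\pi$ be the law of its first type and $\Pi$ the joint law of its first two types, so that $\pi(t)=\pi(\bar t)>0$. The types met by a non-backtracking walk follow the Markov matrix $K$ below, whose stationary law is $\pi$:
\begin{equation}\label{Eq:K}
K(t,t')=\frac{\Pi(\bar t,t')}{\pi(t)},\qquad K_0(t,t')=K(t,t')-\pi(t').
\end{equation}
Let $\theta$ be the spectral radius of $K_0$. The \emph{Kesten--Stigum threshold} is $(d-1)\theta^2=1$. We also set
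$$m_k=\frac{(d-1)^k}{2k},\qquad \delta_k=\Tr K_0^k=\Tr K^k-1 .$$

\medskip
A first example is the \emph{regular block model}. Let $R$ be a Markov matrix on $q$ colors, reversible for a positive probability vector $p$. Color the vertices at random, with prescribed class sizes $(p_x+o(1))n$. Whenever $R_{xy}>0$, give the type $(x,y)$ to a prescribed number $(p_xR_{xy}+o(1))N$ of random half-edges of color $x$, and set $\overline{(x,y)}=(y,x)$. The prescribed numbers must allow a compatible pairing. Assumption \ref{Ass} follows from Azuma's inequality, and $K((x,y),(y,z))=R_{yz}$. Hence $\theta$ is the second largest modulus of an eigenvalue of $R$. For a planted proper $q$-coloring, $\theta=1/(q-1)$.

A second example is the \emph{noisy lift}. Let $B$ be a symmetric $r\times r$ matrix, $r\geq2$, with nonnegative integer entries and row sums $d$, and let $2r$ divide $n$. Split $[n]$ at random into $r$ equal fibers. At each vertex of fiber $x$, give the type $(x,y)$ to $B_{xy}$ random half-edges, and take a uniform compatible pairing. If $B$ is the adjacency matrix of a simple graph, this is the usual random lift. Given $\eps\in[0,1)$, choose $\lfloor \eps N/2\rfloor$ of the pairs uniformly, give their half-edges a new type $*=\bar *$, and pair these half-edges again uniformly. Conditioning on simplicity gives the $\eps$-noisy lift of $B$. Let $\lambda$ be the largest modulus of an eigenvalue of $B$ on the vectors of zero sum. We call $B$ \emph{Ramanujan} if $\lambda\leq 2\sqrt{d-1}$.

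\begin{Def}[Low-degree tests]
The advantage in degree $D$ is
$$\Adv_D=\sup\big\{\E f(G_n^*)\ :\ \deg f\leq D,\ \E f(G_{n,d})^2\leq 1\big\},$$
where $f$ ranges over the real polynomials in the entries of the adjacency matrix. A sequence of polynomials $f$ \emph{strongly separates} the two models if the standard deviations of $f(G_n^*)$ and $f(G_{n,d})$ are both $o\big(|\E f(G_n^*)-\E f(G_{n,d})|\big)$.
\end{Def}

A bounded advantage rules out strong separation. Bounds of this kind are the standard evidence for the computational hardness of a testing problem; see the survey \cite{Wein}. For the block model with \emph{independent} edges, the advantage is bounded below the Kesten--Stigum threshold. Hopkins and Steurer \cite{HS} obtained this for $D$ a small power of $n$, and Bandeira, Banks, Kunisky, Moore and Wein \cite{BBKMW} for $D=o(n/\log n)$. Both proofs expand the likelihood ratio in the Fourier basis of a product measure.

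Regular graphs allow structures to be hidden more effectively. The authors of \cite{BBKMW} considered the equitable block model, in which $B$ is constant on the diagonal and constant off it. They conjectured that no polynomial time algorithm detects its noisy version when $\lambda<2\sqrt{d-1}$. Kunisky and Yu \cite{KY} extended the conjecture to every Ramanujan $B$. They derived from it the hardness of certifying bounds on cuts, independent sets and expansion in $G_{n,d}$. The evidence given for these regular models, as for the regular block model in \cite{BMR}, consists of lower bounds against the constant levels of the local statistics hierarchy of semidefinite programs. To our knowledge the corresponding low-degree bounds have remained open, even for $D=\log n$. The obstacle is that $G_{n,d}$ is not a product measure and has no convenient basis of orthogonal polynomials.

\medskip
Our main result solves this problem for all planted models, up to linear degree and with the exact constant.

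\begin{Th}[Low-degree threshold]\label{Th:Main}
Suppose that Assumption \ref{Ass} holds, and let $D=D_n\to\infty$.
\begin{enumerate}
\item If $(d-1)\theta^2<1$, there is $c>0$, depending only on the model, such that for $D\leq cn$
$$\lim_{n\to\infty}\Adv_D^2=\exp\Big(\sum_{k\geq 3}m_k\delta_k^2\Big)<\infty .$$
\item If $(d-1)\theta^2\geq1$, some polynomials of degree at most $D$ strongly separate $G_n^*$ from $G_{n,d}$.
\end{enumerate}
\end{Th}

The content of the theorem is the upper bound in the first statement. Its range is optimal up to the value of $c$, since every function of a $d$-regular graph is a polynomial of degree $N/2$. The lower bound and the second statement come from the classical method of counting short cycles \cite{Janson}. Harangi and M\'arton \cite{HM} recently used an excess of cycles in a similar way to separate the random $d$-process from $G_{n,d}$.

\begin{Th}[Noisy lifts]\label{Th:Lifts}
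Set $\beta=\sqrt{d-1}$ if $B$ is Ramanujan, and $\beta=\frac12\big(\lambda+\sqrt{\lambda^2-4(d-1)}\big)$ otherwise. The $\eps$-noisy lift of $B$ satisfies Assumption \ref{Ass} with $\theta=(1-\eps)\beta/(d-1)$. In particular, if $B$ is Ramanujan and $\eps>0$, then $\Adv_{cn}=O(1)$ for some $c>0$.
\end{Th}

This is the low-degree form of the conjectures of \cite{BBKMW,KY} for the null model $G_{n,d}$. The conjectures themselves concern all polynomial time algorithms and remain open; low-degree bounds do not imply hardness in general \cite{BHJK}. We do not treat the bipartite variant in \cite{KY}.

\medskip
We record two unconditional consequences. The first concerns refutation by polynomials, in the sense of \cite{KVWX}.

\begin{Prop}[Refutation and query bounds]\label{Prop:App}
\begin{enumerate}
\item Let $B$ be Ramanujan, let $U\subset[r]$, and let $\xi<\frac{2}{rd}\sum_{x\in U,y\notin U}B_{xy}$. There is $c>0$ such that the following holds for large $n$ divisible by $2r$. If $\deg f\leq cn$, and $f\geq1$ on every $d$-regular graph having a cut with a fraction at least $\xi$ of the edges, then $\E f(G_{n,d})^2\geq c$.
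\item For a planted model with $(d-1)\theta^2<1$, there are $c,C>0$ such that the following holds for large $n$. If a classical or quantum algorithm makes at most $cn$ queries to the randomly ordered adjacency lists and accepts $G_{n,d}$ with probability $p$, then it accepts $G_n^*$ with probability at most $C\sqrt p$.
\end{enumerate}
\end{Prop}

For instance, $r=2$ and $B_{12}=\lfloor d/2+\sqrt{d-1}\rfloor$ allow $\xi=\frac12+\frac{\sqrt{d-1}-1}{d}$. This is within $1/d$ of the spectral bound on cuts, whereas the maximum cut of $G_{n,d}$ is only about $\frac12+0.763/\sqrt d$ for large $d$ \cite{DMS}. Linear query bounds were known for testing $3$-colorability, through other constructions \cite{BOT,AMSS}.

The next section reduces these results to three propositions.

\section{Main arguments: correlation functions and switchings}

Let $\mc S_j$ be the set of partial pairings with $j$ pairs. For $S\in\mc S_j$, let $\underline S$ be the set of its $2j$ half-edges and let $\chi_S(M)=\one_{S\subset M}$. Let $\mc P_D$ be the span of the $\chi_S$ with $|S|\leq D$, so that $\mc P_D\mc P_{D'}\subset\mc P_{D+D'}$. For functions of $M$, norms and scalar products are those of $L^2(\Q)$. The letters $C,c$ denote positive constants that depend only on the model and may change from line to line. The \emph{correlation functions} of the planted model are
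$$\mathfrak C_n(S)=\E_\P\Big[\prod_{e\in S}\Big(\chi_e-\frac1{N-1}\Big)\Big].$$

Our starting point is an idea of Male and P\'ech\'e \cite{MP}. To prove asymptotic freeness for uniform regular graphs, they give a criterion in terms of such functions. They then estimate the functions by attaching a switching to each edge, so that the $2^j$ switched configurations nearly cancel. We use this cancellation for the planted model, with $j$ up to order $n$, in the following algebraic form. A function $h:\mc S_j\to\mathbb R$ is \emph{harmonic} if
\begin{equation}\label{Eq:Harm}
\sum_{b\notin\underline{S}\cup\{a\}}h(S\cup\{ab\})=0\qquad\text{for all }S\in\mc S_{j-1},\ a\notin\underline S .
\end{equation}
The basic example is the formal product of $j$ switchings $[ab]+[a'b']-[ab']-[a'b]$ on disjoint sets of half-edges. Harmonic functions on perfect matchings were studied by Filmus and Lindzey \cite{FL}; we prove what we need about them. Only the part of $\mathfrak C_n$ that such functions detect will matter. We set $\kappa_0=1$ and
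$$\kappa_j=N^{j/2}\sup\Big\{\Big|\sum_{S\in\mc S_j}h(S)\,\mathfrak C_n(S)\Big|\ :\ h\text{ harmonic},\ \sum_Sh(S)^2\leq1\Big\}.$$

\begin{Prop}\label{Prop:Crit}
For any law $\P$ on pairings, any $D\leq N/4$ and any $F\in\mc P_D$,
$$|\E_\P F|\leq\Big(\sum_{j\leq D}\kappa_j^2\Big)^{1/2}\|F\| .$$
\end{Prop}

\begin{Prop}\label{Prop:Est}
Under Assumption \ref{Ass}, if $(d-1)\theta^2<1$, there is $c_0\in(0,\frac14)$ such that
$$\limsup_{n\to\infty}\sum_{j\leq c_0n}\kappa_j^2\leq\exp\Big(\sum_{k\geq1}m_k\delta_k^2\Big).$$
\end{Prop}

These are proved in Sections \ref{Sec:Crit} and \ref{Sec:Est}. They do not yet apply to simple graphs, because a polynomial can be small on the simple pairings and large on the others. Section \ref{Sec:Simple} removes this difficulty. Let $X_k$ be the number of $k$-cycles of $M$, so that $X_1$ counts loops and $X_2$ counts pairs of parallel edges. Then $X_k\in\mc P_k$. Let $\mc E=\{X_1=X_2=0\}$.

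\begin{Prop}\label{Prop:Simple}
For each $c_0\in(0,1)$ there is $c>0$ such that the following holds for large $n$. For each polynomial $f$ of degree at most $cn$ in the adjacency matrix, there is $F\in\mc P_{c_0n}$ with
$$\|F-f\one_{\mc E}\|\leq n^{-cn}\|f\one_{\mc E}\| .$$
\end{Prop}

We also need two routine facts. Let $N_t$ be the number of half-edges of type $t$. A typing that has a compatible pairing has at least $\prod_t(N_t/e)^{N_t/2}$ of them, and this is at least $(N/e|\mc T|)^{N/2}$. Hence the density $L$ of the law of $M$ with respect to $\Q$ satisfies
\begin{equation}\label{Eq:L}
L\leq(e|\mc T|)^{N/2}.
\end{equation}

\begin{Lem}\label{Lem:Cycles}
For fixed $k$, the vector $(X_1,\ldots,X_k)$ converges in law and in moments to independent Poisson variables. Their means are $m_i$ under $\Q$ and $m_i(1+\delta_i)$ under $\P$.
\end{Lem}

\begin{proof}
The law $\Q$ is the model with one type, so consider $\P$. By Assumption \ref{Ass}, the ordered stars at a fixed number of vertices are asymptotically independent, each being a uniformly ordered star of law $\mu$. Outside an event of exponentially small probability, each pair of type $t$ in a fixed compatible $S$ costs a factor $(1+o(1))/(N\pi(t))$. Thus $N^{|S|}\P(S\subset M)$ is bounded. If $S$ consists of vertex-disjoint cycles of lengths $\ell_i$, it tends to $\prod_i\Tr K^{\ell_i}$. There are $(1+o(1))m_\ell N^\ell$ possible $\ell$-cycles. A union of distinct cycles that are not vertex-disjoint has more pairs than vertices, so such unions contribute $O(1/n)$. The joint factorial moments therefore converge to the stated Poisson ones.
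\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
We take Propositions \ref{Prop:Crit}--\ref{Prop:Simple} for granted. By Lemma \ref{Lem:Cycles}, $\P(\mc E)$ and $\Q(\mc E)$ have positive limits, and the limits in law and in moments of $X_3,X_4,\ldots$ persist after conditioning on $\mc E$. Let $Z_k$ be independent Poisson variables of means $m_k$, and put
$$Y_k=(1+\delta_k)^{Z_k}e^{-m_k\delta_k}.$$
Then $Y_k$ is the density of the Poisson law of mean $m_k(1+\delta_k)$ with respect to that of $Z_k$, and $\E Y_k^2=e^{m_k\delta_k^2}$.

Suppose first that $(d-1)\theta^2<1$. Testing with a fixed polynomial $\phi(X_3,\ldots,X_k)$ gives
$$\liminf\Adv_D\geq\E[Y_3\cdots Y_k\,\phi(Z)]\big/\sqrt{\E\phi(Z)^2}.$$
Polynomials are dense in $L^2$ of a product of Poisson laws, so this proves the lower bound.

For the upper bound, let $\Lambda$ be the orthogonal projection of $L$ on $\mc P_{c_0n}$. Let $Y=\prod_{k\geq1}Y_k$, which converges in $L^2$. Propositions \ref{Prop:Crit} and \ref{Prop:Est} give $\limsup\|\Lambda\|^2\leq\E Y^2$. For a fixed polynomial $\phi$ in finitely many cycle counts, $\langle\Lambda,\phi(X)\rangle=\E_\P\phi(X)\to\E[Y\phi(Z)]$. Hence
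$$\limsup\|\Lambda-\phi(X)\|^2\leq\E\big(Y-\phi(Z)\big)^2 .$$
The right side can be made arbitrarily small. It follows, as in small subgraph conditioning \cite{Janson}, that $\|\Lambda\one_{\mc E}\|^2\to\E[Y^2;Z_1=Z_2=0]$.

Now let $\deg f\leq cn$ and take $F$ from Proposition \ref{Prop:Simple}. Since $L-\Lambda$ is orthogonal to $F$, the bound \eqref{Eq:L} gives
$$\E_\P[f\one_{\mc E}]=\langle\Lambda,f\one_{\mc E}\rangle+\langle L-\Lambda,f\one_{\mc E}-F\rangle\leq\big(\|\Lambda\one_{\mc E}\|+e^{Cn}n^{-cn}\big)\|f\one_{\mc E}\| .$$
Therefore
$$\limsup\Adv_D^2\leq\E[Y^2;Z_1=Z_2=0]\,\lim\frac{\Q(\mc E)}{\P(\mc E)^2}=\exp\Big(\sum_{k\geq3}m_k\delta_k^2\Big).$$
Indeed, for $k=1,2$ the factor $e^{-m_k(1+2\delta_k)}$ in the expectation cancels the factor $e^{-m_k+2m_k(1+\delta_k)}$ in the ratio.

Suppose now that $(d-1)\theta^2\geq1$. Then $\delta_k/\theta^k$ differs by $o(1)$ from a nonempty sum of $k$-th powers of unimodular numbers. The Ces\`aro means of its square have a limit at least $1$, so $V_k=\sum_{i=3}^km_i\delta_i^2\to\infty$. For $f=\sum_{i=3}^k\delta_iX_i$, the difference of the two means tends to $V_k$. Both limiting variances are at most $|\mc T|V_k$, because $1+\delta_i=\Tr K^i\leq|\mc T|$. Letting $k\to\infty$ slowly gives strong separation.
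\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Lifts}]
The first two parts of Assumption \ref{Ass} hold by construction. Let $\mu$ be the law of the star of a uniform fiber in which each type is replaced by $*$ independently with probability $\eps$. Given the lift before noise, Azuma's inequality shows that $n_\alpha$ is exponentially concentrated around $n\mu(\alpha)+O(1+X_1)$, where $X_1$ counts the loops of that lift. By \eqref{Eq:L} and by \eqref{Eq:Tail} below, $X_1>\eta n$ has exponentially small probability. This proves the third part.

With noise, the row and the column of $K_0$ indexed by $*$ vanish, and the rest is $1-\eps$ times the noiseless $K_0$. So we may take $\eps=0$, and we use the Ihara--Bass computation. We have
$$(d-1)Ku\,(x,y)=\varphi(y)-u(y,x),\qquad\text{where }\varphi(y)=\sum_zB_{yz}u(y,z).$$
Let $u\neq0$ have $\pi$-mean zero and satisfy $(d-1)Ku=\omega u$ with $\omega\neq\pm1$. Then $(\omega^2-1)u(x,y)=\omega\varphi(y)-\varphi(x)$, so $\varphi\neq0$. Multiplying by $B_{xy}$ and summing over $y$ gives $\omega B\varphi=(\omega^2+d-1)\varphi$. As $\varphi$ has zero sum, $|\omega|\leq\beta$. Conversely, let $B\varphi=\pm\lambda\varphi$ with $\varphi\neq0$ of zero sum, and let $\omega$ be a root of $\omega^2\mp\lambda\omega+d-1$ with modulus $\beta$. Then $u(x,y)=\omega\varphi(y)-\varphi(x)$ is a nonzero eigenfunction of mean zero with eigenvalue $\omega$. Hence $(d-1)\theta=\beta$.
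\end{proof}

\begin{Rem}\rm
For $\eps>0$ one may instead impose simplicity at each stage, by taking a simple lift and then a uniform simple completion of the retained edges. Call the result $G_n'$. Below the threshold, polynomials of degree $cn$ do not strongly separate $G_n'$ from $G_{n,d}$ either. To see this, condition our model on the event that each type loses at least half the expected number of half-edges to the noise. This preserves Assumption \ref{Ass}. Given any simple set of retained pairs, the deleted pairs of the lift then create no loop or multiple edge with probability bounded below, by the moment computation of Lemma \ref{Lem:Cycles}. So the law of $G_n^*$ is at most $C$ times that of $G_n'$, and strong separation of $G_n'$ would imply that of $G_n^*$.
\end{Rem}

\begin{proof}[Proof of Proposition \ref{Prop:App}]
For small $\eps>0$, the $\eps$-noisy lift always has a cut with a fraction at least $\xi$ of the edges. Hence $\E f(G_n^*)\geq1$, and Theorem \ref{Th:Lifts} gives the first claim.

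The acceptance probability of an algorithm with $q$ queries is a polynomial of degree at most $2q$ in the indicators of the events ``the $i$-th neighbor of $v$ is $w$'' \cite{Beals}. Averaging over the orders of the lists turns it into a polynomial $f$ of degree at most $2q$ in the adjacency matrix, with values in $[0,1]$ on $d$-regular graphs. Then $\E f(G_{n,d})^2\leq p$, and Theorem \ref{Th:Main} gives the second claim.
\end{proof}

\section{Proof of Proposition 2.1}\label{Sec:Crit}

A switching does not see edge weights of the form $u(a)+u(b)$. The first lemma says that such terms can be removed from all the edges at once.

\begin{Lem}\label{Lem:Switch}
Let $h$ be harmonic on $\mc S_j$. For any complex functions $W$ on pairs and $u$ on half-edges,
$$\sum_Sh(S)\prod_{ab\in S}W(ab)=\sum_Sh(S)\prod_{ab\in S}\big(W(ab)+u(a)+u(b)\big).$$
\end{Lem}

\begin{proof}
Put $W_s(ab)=W(ab)+s(u(a)+u(b))$. The derivative in $s$ of $\sum_Sh(S)\prod_{e\in S}W_s(e)$ is
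$$\sum_{S\in\mc S_{j-1}}\ \prod_{e\in S}W_s(e)\sum_{a\notin\underline S}u(a)\sum_{b\notin\underline S\cup\{a\}}h(S\cup\{ab\}),$$
which vanishes by \eqref{Eq:Harm}.
\end{proof}

Write $F_h=\sum_Sh(S)\chi_S$. The lemma with $W(e)=\chi_e(M)$ and $u$ constant gives
\begin{equation}\label{Eq:Center}
\sum_Sh(S)\,\mathfrak C_n(S)=\E_\P F_h=\sum_Sh(S)\,\P(S\subset M).
\end{equation}
The next lemma replaces the missing orthogonal basis.

\begin{Lem}\label{Lem:Norm}
If $j\leq N/4$ and $h$ is harmonic on $\mc S_j$, then $F_h$ is orthogonal to $\mc P_{j-1}$ and $\|F_h\|^2\geq N^{-j}\sum_Sh(S)^2$.
\end{Lem}

\begin{proof}[Proof of Proposition \ref{Prop:Crit}]
Any function on $\mc S_j$ is the sum of a harmonic function and a linear combination of the indicators of the sets summed over in \eqref{Eq:Harm}. The polynomial attached to such an indicator is $\sum_b\chi_{S\cup\{ab\}}=\chi_S\in\mc P_{j-1}$. By induction, $F=\sum_{j\leq D}F_{h_j}$ with $h_j$ harmonic on $\mc S_j$. By Lemma \ref{Lem:Norm} and \eqref{Eq:Center}, this sum is orthogonal and $|\E_\P F_{h_j}|\leq\kappa_j\|F_{h_j}\|$. The Cauchy--Schwarz inequality concludes.
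\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Norm}]
A given element of $\mc S_i$ is contained in a uniform pairing with probability
$$q_i=\frac1{(N-1)(N-3)\cdots(N-2i+1)}\geq N^{-i}.$$
Let $T$ be a partial pairing with $|T|\leq j$. The product $\chi_S\chi_T$ vanishes unless $S=S_0\cup S_1$ with $S_0\subset T$ and $\underline{S_1}\cap\underline T=\emptyset$. Thus
$$\langle F_h,\chi_T\rangle=\sum_{S_0\subset T}q_{j+|T|-|S_0|}\sum_{S_1:\ \underline{S_1}\cap\underline T=\emptyset}h(S_0\cup S_1).$$
Fix $S_0$ and let $A=\underline T\setminus\underline{S_0}$. The function $h(S_0\cup\cdot)$ is harmonic on the ground set $\Omega\setminus\underline{S_0}$. Apply Lemma \ref{Lem:Switch} to it with $W(ab)=\one_A(a)\one_A(b)$ and $u=\frac12-\one_A$. Since
$$W(ab)+u(a)+u(b)=(1-\one_A(a))(1-\one_A(b)),$$
the inner sum is unchanged if its condition is replaced by $\underline{S_1}\subset A$.

If $|T|<j$, no $S_1$ with $j-|S_0|$ pairs fits in $A$, which proves the orthogonality. If $|T|=j$, the inner sum becomes the sum of $h(S)$ over all $S\supset S_0$ with $\underline S=\underline T$. Multiplying by $h(T)$ and summing over $T$, we get
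$$\|F_h\|^2=\sum_{i=0}^jq_{2j-i}\sum_{S_0\in\mc S_i}\ \sum_{U\subset\Omega,\,|U|=2j}\Big(\sum_{S\supset S_0,\ \underline S=U}h(S)\Big)^2 .$$
All the terms are nonnegative, and those with $i=j$ add up to $q_j\sum_Sh(S)^2$.
\end{proof}

\section{Proof of Proposition 2.2}\label{Sec:Est}

We write $\P(S\subset M)$ as a complex mixture of weights in which the stars are independent. Lemma \ref{Lem:Switch} then lets us center each weight separately, after which only graphs without leaves contribute.

\medskip
\noindent{\it Step 1: Product weights.}
Let $\nu$ be a complex vector on $\mc A$ of total mass $1$. Ordering the star uniformly makes it a complex measure on $\mc T^d$, with marginals $\pi_\nu$ and $\Pi_\nu$ in dimensions one and two. Let $\gamma$ be a positive vector on $\mc T$ with $\gamma_t=\gamma_{\bar t}$. Define the symmetric matrices
$$W(t,t')=\frac{\one_{t'=\bar t}}{\gamma_t},\qquad \widetilde W(t,t')=W(t,t')-g(t)-g(t')+\sum_{t''}g(t'')\pi_\nu(t''),$$
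where $g=W\pi_\nu$. Then $\widetilde W\pi_\nu=0$. Summing over all typings, set
$$w_{\nu,\gamma}(S)=\sum_\tau\nu^{\otimes n}(\tau)\prod_{ab\in S}W(\tau_a,\tau_b),$$
and define $\widetilde w_{\nu,\gamma}$ in the same way with $\widetilde W$. Lemma \ref{Lem:Switch}, applied for each $\tau$, shows that for harmonic $h$
\begin{equation}\label{Eq:wtilde}
\sum_Sh(S)\,w_{\nu,\gamma}(S)=\sum_Sh(S)\,\widetilde w_{\nu,\gamma}(S).
\end{equation}

At $(\nu,\gamma)=(\mu,\pi)$ we have $g=1$ and $\widetilde W\Pi_\nu=K_0$. Choose $\theta_1>\theta$ and $\zeta>1$ such that $\zeta^2(d-1)\theta_1^2<1$, and an operator norm in which $\|K_0\|<\theta_1$. By continuity there is a neighborhood $\mc U$ of $(\mu,\pi)$ on which $\|\widetilde W\Pi_\nu\|\leq\theta_1$, $\sum_\alpha|\nu(\alpha)|\leq2$ and $\widetilde W$ is bounded. For a function $w$ on $\mc S_j$ we write
$$|w|_j^2=N^{-j}\sum_{S\in\mc S_j}|w(S)|^2 .$$

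\medskip
\noindent{\it Step 2: Graphs without leaves.}

\begin{Lem}\label{Lem:Loops}
If $c_0$ is small enough, then $\sum_{j\leq c_0n}\zeta^{2j}|\widetilde w_{\nu,\gamma}|_j^2\leq C$ uniformly on $\mc U$. The partial pairings that are not unions of vertex-disjoint cycles contribute $o(1)$ to this sum, uniformly on $\mc U$.
\end{Lem}

\begin{proof}
The sum is of the kind that occurs in the loop series \cite{CC}. View $S$ as a multigraph on the vertices it touches. If it has a vertex of degree one, then $\widetilde w(S)=0$, because $\widetilde W\pi_\nu=0$. Otherwise $S$ consists of $y$ isolated cycles and of $p$ paths whose ends are \emph{branch vertices}, that is, vertices of degree at least three. There are at most $2p/3$ branch vertices.

Sum over the stars at the vertices of degree two. A cycle of length $\ell$ gives $\Tr(\widetilde W\Pi_\nu)^\ell$, and a path of length $\ell$ gives an entry of $(\widetilde W\Pi_\nu)^{\ell-1}\widetilde W$. Both are $O(\theta_1^\ell)$. The sum at each branch vertex costs at most a factor $2$. Hence
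$$|\widetilde w(S)|\leq C^{y+p}\theta_1^{|S|}.$$

There are at most $m_\ell N^\ell$ cycles of length $\ell$. So the isolated cycles contribute a factor at most $\exp\big(C\sum_\ell m_\ell(\zeta\theta_1)^{2\ell}\big)<\infty$ to the sum.

Now fix $p$ with $1\leq p\leq c_0n$. The $2p$ half-edges used at the branch vertices can be chosen in at most
$$\sum_{i\leq2p/3}\binom ni2^{di}\leq C^p(n/p)^{2p/3}$$
ways. They can be matched into the ends of $p$ paths in at most $(2p)^p$ ways. A path of length $\ell$ with given ends has at most $(N(d-1))^{\ell-1}$ possible interiors, so each path contributes a factor at most
$$C\sum_{\ell\geq1}\big(N(d-1)\big)^{\ell-1}\big(\zeta^2\theta_1^2/N\big)^\ell\leq C/N .$$
The total for this value of $p$ is at most $\big(C(p/n)^{1/3}\big)^p$. If $c_0$ is small, this is at most $2^{-p}$. It also tends to $0$ for each fixed $p$. Both claims follow.
\end{proof}

\noindent{\it Step 3: Atypical typings.}
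Write $(x)_i=x(x-1)\cdots(x-i+1)$. If $S$ is compatible with $\tau$ and has $j_t$ pairs in the class $\{t,\bar t\}$, then
\begin{equation}\label{Eq:Given}
\P(S\subset M\mid\tau)=\prod_{\{t,\bar t\}:\,t\neq\bar t}\frac1{(N_t)_{j_t}}\ \prod_{t=\bar t}\frac1{(N_t-1)(N_t-3)\cdots(N_t-2j_t+1)} .
\end{equation}
The number of ways to choose the $j_t$ pairs is $(N_t)_{j_t}^2/j_t!$ if $t\neq\bar t$, and $(N_t)_{2j_t}/(2^{j_t}j_t!)$ if $t=\bar t$. So each class contributes at most $1/j_t!$ to the sum of the squares of \eqref{Eq:Given}. Summing over the $j_t$ gives, for every $\tau$,
\begin{equation}\label{Eq:Crude}
\sum_{S\in\mc S_j}\P(S\subset M\mid\tau)^2\leq|\mc T|^j/j! .
\end{equation}
Fix a small $\eta>0$, and call the profile $(n_\alpha)$ \emph{typical} if $\max_\alpha|n_\alpha/n-\mu(\alpha)|\leq\eta$. From now on $c(\eta)$ denotes a positive constant that may depend on $\eta$, while $C$ does not. By \eqref{Eq:Center}, \eqref{Eq:Crude} and Assumption \ref{Ass}, the atypical profiles contribute to $\kappa_j$ at most
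\begin{equation}\label{Eq:Err}
e^{-c(\eta)n}\big((CN)^j/j!\big)^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 4: The mixture.}
Condition on a typical profile and let $1\leq j\leq c_0n$, with $c_0$ small. The $N_t$ are now fixed and of order $N$.

We first treat the denominators in \eqref{Eq:Given}. Independently for each class $\{t,\bar t\}$, let $N\gamma_t$ be a Gamma variable of shape $N_t+1$ if $t\neq\bar t$, and twice a Gamma variable of shape $(N_t+1)/2$ if $t=\bar t$. The negative moments of these variables are exactly the factors in \eqref{Eq:Given}. Thus
$$N^j\,\P(S\subset M\mid\tau)=\E_\gamma\prod_{ab\in S}W(\tau_a,\tau_b).$$
Moreover $\E_\gamma(\min_t\gamma_t)^{-2j}\leq C^j$, and $\max_t|\gamma_t-N_t/N|>\eta$ has probability at most $e^{-c(\eta)n}$.

Next we treat the stars, which are sampled without replacement. We use a quantitative form of the signed de Finetti theorem \cite{KS}. For an integer $k\geq1$, consider on the circle $|z|=k$ the complex measure
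$$d\omega_k(z)=\frac{k!}{2\pi\mathrm i}\,e^zz^{-k-1}dz,$$
and let $\omega_0$ be the unit mass at $0$. Cauchy's formula gives $\int z^i\,d\omega_k=(k)_i$ for all $i\geq0$. With respect to the uniform law on the circle, $|\omega_k|$ has density
$$k!\,(e/k)^k\exp\big(-|z-k|^2/2k\big).$$
By Stirling's formula the total variation of $\omega_k$ is bounded. For $k\leq n$, the set $|z-k|>\eta n$ has $|\omega_k|$-measure at most $e^{-c(\eta)n}$.

Let $\omega=\bigotimes_\alpha\omega_{n_\alpha}$ and $s=\sum_\alpha z_\alpha$. For $v\leq2j$, the probability that $v$ given vertices have stars $\alpha_1,\ldots,\alpha_v$ is
$$\frac1{(n)_{2j}}\int s^{2j-v}z_{\alpha_1}\cdots z_{\alpha_v}\,d\omega(z).$$
For $v=2j$ this is the formula for sampling without replacement. The general case follows by summing over the stars of $2j-v$ further vertices. Given the stars, their orders are independent and uniform. Since $S\in\mc S_j$ touches at most $2j$ vertices, we obtain
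\begin{equation}\label{Eq:Mix}
N^j\,\P\big(S\subset M\mid(n_\alpha)\big)=\int w_{z/s,\gamma}(S)\,d\rho(z,\gamma),\qquad d\rho=\frac{s^{2j}}{(n)_{2j}}\,d\omega(z)\,d\P(\gamma).
\end{equation}
Here $s^{2j}w_{z/s,\gamma}(S)$ is a polynomial in $z$, so $s=0$ causes no difficulty. As $\sum_\alpha|z_\alpha|=n$, its modulus is at most $n^{2j}(\min_t\gamma_t)^{-j}$. The measure $\rho$ does not depend on $S$. It has mass $1$ and total variation at most $C(1-2c_0)^{-2j}$.

Let $\mc G$ be the set where $|z_\alpha-n_\alpha|\leq\eta n$ for all $\alpha$ and $|\gamma_t-N_t/N|\leq\eta$ for all $t$. On $\mc G$, the point $(z/s,\gamma)$ is within $C\eta$ of $(\mu,\pi)$, so it lies in $\mc U$ if $\eta$ is small. By the tail bounds above and the Cauchy--Schwarz inequality in $\gamma$, the complement of $\mc G$ contributes at most $C^je^{-c(\eta)n}$ to \eqref{Eq:Mix}. Since $|\mc S_j|\leq N^{2j}/j!$, its contribution to $\kappa_j$ is again of the form \eqref{Eq:Err}. On $\mc G$ we apply \eqref{Eq:wtilde}, and then the Cauchy--Schwarz inequality in $S$. Altogether,
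\begin{equation}\label{Eq:Kappa}
\kappa_j\leq\max_{\text{typical profiles}}\Big|\int_{\mc G}\widetilde w_{z/s,\gamma}\,d\rho\Big|_j+e^{-c(\eta)n}\big((CN)^j/j!\big)^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 5: Conclusion.}
Fix one admissible $\eta$. We have $(CN)^j/j!\leq(CeN/j)^j$, so we can take $c_0$ small enough that the last term of \eqref{Eq:Kappa} is at most $e^{-cn}$ for all $j\leq c_0n$. We also require $(1-2c_0)^{-2}<\zeta$. Lemma \ref{Lem:Loops} and Minkowski's inequality then give
\begin{equation}\label{Eq:Geom}
\kappa_j\leq C\big((1-2c_0)^2\zeta\big)^{-j}+e^{-cn}\qquad(1\leq j\leq c_0n).
\end{equation}

Now fix $j$ and use \eqref{Eq:Kappa} with an arbitrarily small $\eta$. By Lemma \ref{Lem:Loops}, only unions of vertex-disjoint cycles matter. If $S$ has $y_k$ cycles of length $k$ for each $k$, then on $\mc G$
$$\widetilde w(S)=\prod_k\big(\Tr(\widetilde W\Pi_\nu)^k\big)^{y_k}=\prod_k\delta_k^{y_k}+O_j(\eta).$$
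The same estimate holds for $\int_{\mc G}\widetilde w(S)\,d\rho$ up to $o(1)$, since $\rho(\mc G)\to1$ and $\rho$ has bounded variation. There are at most $N^j\prod_km_k^{y_k}/y_k!$ such $S$. Letting $n\to\infty$ and then $\eta\to0$, we find
$$\limsup_{n\to\infty}\kappa_j^2\leq\sum_{y:\ \sum ky_k=j}\ \prod_k\frac{(m_k\delta_k^2)^{y_k}}{y_k!}.$$
The bound \eqref{Eq:Geom} allows us to sum this over $j$, which proves Proposition \ref{Prop:Est}.\qed

\section{Proof of Proposition 2.3}\label{Sec:Simple}

We first extend $f$ from the simple pairings to all pairings, with control of its degree and of its size. We then multiply it by a polynomial approximation of $\one_{\mc E}$. A \emph{defect} is a loop or a pair of parallel edges, and $X=X_1+X_2$ is the number of defects. In this section $C$ depends only on $d$.

\medskip
\noindent{\it Step 1: A local repair.}

\begin{Lem}\label{Lem:Repair}
There is a map $\mc R$ from pairings to simple pairings, equal to the identity on simple pairings, with the following properties.
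\begin{enumerate}
\item Each pairing has at most $e^{Cn}$ preimages.
\item Each entry of the adjacency matrix of $\mc R(M)$, as a function of $M$, belongs to $\mc P_{C_1}$, where $C_1$ depends only on $d$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix an ordered partition of $[n]$ into blocks of sizes between $d+1$ and $2d+1$. Call a block \emph{bad} if one of its vertices lies on a defect of $M$, and \emph{good} otherwise. We define $\mc R(M)=\sigma M$, where $\sigma$ permutes the half-edges within each bad block and fixes the others. The first property follows, because there are at most $e^{Cn}$ permutations that preserve the blocks.

Let $I=\{v_0,\ldots,v_{g-1}\}$ be a bad block. We will list its $dg$ half-edges, and $\sigma$ will send the one in position $i\in\{0,\ldots,dg-1\}$ to $(v_{i\bmod g},1+\lfloor i/g\rfloor)$. Any $d$ consecutive half-edges in the list are thus sent to distinct vertices. The list has one segment for each other block $I'$, formed by the half-edges of $I$ paired into $I'$. These segments come in the order of the blocks. A last segment is formed by the half-edges paired within $I$. The segments are ordered internally as follows, all remaining choices being made by a fixed rule.

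\begin{itemize}
\item If $I'$ is bad and comes after $I$, use the lexicographic order.
\item If $I'$ is good, or is bad and comes before $I$, place next to each other the half-edges whose partners are sent by $\sigma$ to the same vertex of $I'$. When $I'$ is bad, these groups are given by the lexicographic ranks of the partners in their segment, modulo $|I'|$. Each group has at most $d$ members, so $\sigma M$ has no parallel edges between $I$ and $I'$.
\item The last segment has some even length $2\ell$, with $\ell\leq dg/2\leq\binom g2$. Its positions prescribe degrees on $I$ that differ by at most one. Some simple graph has these degrees: take one with $\ell$ edges that minimizes the sum of the squared degrees, and relabel it. Order the segment so that $\sigma M$ induces this graph on $I$.
\end{itemize}

There is no defect within a good block or between two good blocks, so $\sigma M$ is simple.

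Whether a block is bad is determined by the partners of its own half-edges. The restriction of $\sigma$ to $I$ is therefore determined by the partners of the half-edges of $I$ and of the blocks adjacent to $I$. Hence the neighbors of a vertex in $\sigma M$ are found by at most $C_1$ adaptive questions of the form ``what is the partner of $a$ in $M$?''. Each sequence of answers is an event $\{S\subset M\}$ with $|S|\leq C_1$. This gives the second property.
\end{proof}

Let $\deg f\leq D$ and put $\tilde f=f\circ\mc R$. Then $\tilde f\in\mc P_{C_1D}$, $\tilde f=f$ on $\mc E$, and $\|\tilde f\|\leq e^{Cn}\|f\one_{\mc E}\|$. The permutations of $\Omega$ preserve $\mc P_\ell$ and act transitively on pairings. So the sum of the squares of an orthonormal basis of $\mc P_\ell$ is constant, equal to $\dim\mc P_\ell\leq N^{2\ell}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Sup}
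\max_M|\tilde f(M)|\leq N^{C_1D}e^{Cn}\|f\one_{\mc E}\| .
\end{equation}

\medskip
\noindent{\it Step 2: Many defects are very unlikely.}
A vertex lies on at most $d^2$ defects. Let $\eta\in(0,1]$. If $X>\eta n$, there are $\ell=\lceil\eta n/2d^2\rceil$ vertex-disjoint defects. There are at most $nd^2$ possible loops and $n^2d^4$ possible pairs of parallel edges, and $q_i\leq(2/N)^i$ for $i\leq N/4$. The union bound gives, for some $c_1=c_1(\eta)>0$ and all large $n$,
\begin{equation}\label{Eq:Tail}
\Q(X>\eta n)\leq\frac1{\ell!}\Big(\frac{2nd^2}N+\frac{4n^2d^4}{N^2}\Big)^\ell\leq n^{-c_1n}.
\end{equation}

\medskip
\noindent{\it Step 3: The sieve.}
Let $J=\lfloor c_0n/4\rfloor$, take $c_1=c_1(c_0/4)$, and set
$$F=\tilde f\,\prod_{i=1}^J\Big(1-\frac Xi\Big)\ \in\ \mc P_{C_1D+2J}.$$
The product is the usual truncation of inclusion--exclusion. It equals $1$ if $X=0$ and vanishes if $1\leq X\leq J$. If $X>J$, its modulus is $\binom{X-1}J\leq2^{d^2n}$. By \eqref{Eq:Sup} and \eqref{Eq:Tail},
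$$\|F-f\one_{\mc E}\|\leq e^{Cn}N^{C_1D}n^{-c_1n/2}\|f\one_{\mc E}\| .$$
Take $c=\min(c_0,c_1)/(8C_1)$. For $D\leq cn$ and large $n$, we then have $F\in\mc P_{c_0n}$, and the last bound is at most $n^{-cn}\|f\one_{\mc E}\|$. This proves Proposition \ref{Prop:Simple}.\qed

\end{document}
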